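\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}\Big|_{t=0}}

\begin{document}

\title[The discrete Hamilton--Pontryagin theorem]
{A short proof of the discrete Hamilton--Pontryagin theorem on Lie
  groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, elementary proof of Stern's theorem that the
  discrete Hamilton--Pontryagin principle on a Lie groupoid implies the
  discrete second-order curve condition, Legendre transform, and
  Euler--Lagrange equations.  After a shift of the momentum, the
  Hamilton--Pontryagin action becomes the ordinary discrete action plus
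  the integral of $p\,\dd x$, and the theorem is read off from the two
  summands.  The pair groupoid serves as an illustration.
\end{abstract}

\maketitle

\section{Introduction}

\citet{Stern2010} extended the Hamilton--Pontryagin principle of
\citet{YoMa2006} to discrete mechanics on an arbitrary Lie groupoid
$G \rightrightarrows Q$.  To a discrete Lagrangian
$L_h \colon G \to \mathbb{R}$ he associated an action for sequences of
paths in $T^*G$ that start on the zero section.  His main theorem says
that the endpoints of a critical sequence lie over an admissible
sequence in $G$, belong to the graph of $\dd L_h$, and are composable in
the cotangent groupoid.  One principle thus accounts both for the
variational description of the dynamics and for its description by a
generating function.

Stern's proof, which he first sketches in coordinates, regards the
action as that of a Hamiltonian system on $T^*G$.  It computes the full
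first variation by Cartan's formula, obtains Hamilton's equations,
integrates them using the Lagrangian foliation by cotangent fibers, and
identifies the leftover boundary terms with the variation of the
discrete action.  The discrete Euler--Lagrange equations of
\citet{MaMaMa2006} then finish the argument.  Behind this lies
Weinstein's observation that the Hamiltonian action is a generating
function \citep[see][]{Oh1997,Milinkovic1999,OhYu2023}.  Later
treatments of mechanics on groupoids, such as \citet{MaMaSt2015}, start
directly from Lagrangian submanifolds, and we know of no other proof of
the theorem.

Here we simplify the action before varying it.  Subtracting
$s\,\dd L_h$ from each path at time $s$ splits the action into the
ordinary discrete action and a term in which neither $L_h$ nor the
groupoid structure appears.  No symplectic form, Hamiltonian flow, or
boundary term of a first variation is then needed, and no result of
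discrete mechanics is quoted.  The tools are the product rule, one
integration by parts, and the fundamental lemma of the calculus of
variations.  Section~\ref{sec:background} fixes notation,
Section~\ref{sec:main} states and proves the theorem, and
Section~\ref{sec:pair} writes out the splitting for $Q \times Q$.

The devices used have precedents.  Our substitution is a particularly
explicit case of composing a path with the inverse of a Hamiltonian
flow, which is how one passes between the dynamical and geometric
versions of Floer theory \citep{Oh1997,FuOhOhOn2013}.  The product rule
is used in the same way, to trade a Hamiltonian term for a
time-dependent exact form, by \citet[Section 5.2.1]{Frauenfelder2019}.
The variation in our last step is the one used to derive the discrete
Euler--Lagrange equations \citep{Weinstein1996,MaMaMa2006}.  What we add
is the splitting \eqref{eq:split} of Stern's action and the proof that
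results from it.

\section{Discrete Mechanics on Lie Groupoids}
\label{sec:background}

This section contains only definitions.  All maps, paths, and families
of paths are smooth, and a dot denotes the pairing of a covector with a
vector.

\subsection{Admissible sequences and the discrete action}
Let $G \rightrightarrows Q$ be a Lie groupoid with source $\alpha$,
target $\beta$, and identity section $\epsilon$.  A pair $g_1, g_2$ is
\emph{composable}, and has a product $g_1 g_2$, when
$\beta(g_1) = \alpha(g_2)$.  We fix, once and for all, an element
$g \in G$, an integer $N \geq 1$, and a function
$L_h \colon G \to \mathbb{R}$, on which no nondegeneracy condition is
imposed.  A sequence $g_1, \ldots, g_N \in G$ is \emph{admissible} if
consecutive terms are composable and $g_1 \cdots g_N = g$.  The
\emph{discrete action} is
\begin{equation*}
  S_h(g_1, \ldots, g_N) = \sum_{n=1}^N L_h(g_n),
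\end{equation*}
and we use this notation whether or not the sequence is admissible.

\subsection{The cotangent groupoid}
The fiber $A_q G$ of the Lie algebroid of $G$ is the tangent space to
$\alpha^{-1}(q)$ at $\epsilon(q)$.  Each $v \in A_q G$ is therefore the
initial velocity of a curve $u(t) \in \alpha^{-1}(q)$ with
$u(0) = \epsilon(q)$.  In the cotangent groupoid
$T^*G \rightrightarrows A^*G$ of \citet{CoDaWe1987}, the source and
target of $\mu \in T_k^*G$ are defined by
\begin{equation}
  \label{eq:st}
  \begin{aligned}
    \tilde\alpha(\mu) \cdot v &= -\mu \cdot \ddt u(t)^{-1} k,
    &\qquad v &\in A_{\alpha(k)} G, \\
    \tilde\beta(\mu) \cdot v &= \mu \cdot \ddt k\,u(t),
    & v &\in A_{\beta(k)} G.
  \end{aligned}
\end{equation}
In the notation of \citet{Stern2010}, the right-hand sides are
$\mu \cdot \overrightarrow{X}(k)$ and $\mu \cdot \overleftarrow{X}(k)$,
where $X$ is any section of $AG$ through $v$.

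\section{Splitting the Hamilton--Pontryagin Action}
\label{sec:main}

\subsection{The idea in coordinates}
A path $(x(s), \mu(s))$ in a cotangent chart contributes
$\int_0^1 [L_h(x) + \mu \cdot x']\,\dd s$ to Stern's action.  In terms
of the shifted momentum $p = \mu - s\,\dd L_h(x)$, the integrand is
\begin{equation*}
  \bigl(s\,L_h(x)\bigr)' + p \cdot x'.
\end{equation*}
The first term is a total derivative and integrates to $L_h(x(1))$.  The
second has Euler--Lagrange equations $x' = 0$ and $p' = 0$.  Since the
shift makes sense without coordinates, this observation is nearly the
whole proof.

\subsection{Intrinsic statement and proof}
Let $E$ be the set of paths $\gamma \colon [0,1] \to T^*G$ with
$\gamma(0)$ in the zero section, and let $\pi_G \colon T^*G \to G$ be
the projection.  For $\gamma_1, \ldots, \gamma_N \in E$, write
\begin{equation*}
  c_n = \pi_G \circ \gamma_n, \qquad g_n = c_n(1), \qquad
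  \mu_n = \gamma_n(1).
\end{equation*}

\begin{definition}
  The sequence $\gamma_1, \ldots, \gamma_N \in E$ is \emph{admissible}
  if $c_1(0), \ldots, c_N(0)$ is admissible in $G$.  Its \emph{discrete
    Hamilton--Pontryagin action} is
  \begin{equation}
    \label{eq:action}
    \tilde S_h = \sum_{n=1}^N \int_0^1
    \bigl[ L_h(c_n(s)) + \gamma_n(s) \cdot c_n'(s) \bigr] \,\dd s.
  \end{equation}
\end{definition}

The second term is, by definition, the integral of the canonical
$1$-form over $\gamma_n$.  A \emph{variation} of an admissible sequence
is a family of admissible sequences, depending on a small parameter $t$,
that equals the given one at $t = 0$.  The action is \emph{stationary}
under the variation if its $t$-derivative vanishes at $t = 0$.

\begin{definition}
  \label{def:principle}
  An admissible sequence satisfies the \emph{discrete
    Hamilton--Pontryagin principle} if
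  \begin{enumerate}[(a)]
  \item $\tilde S_h$ is stationary under variations that fix
    $g_1, \ldots, g_N$, and
  \item $\tilde S_h$ is stationary under variations through sequences
    satisfying (a).
  \end{enumerate}
\end{definition}

Stern writes the principle as $\dd \tilde S_h = 0$, and his proof
applies it to exactly these two kinds of variations.  Stationarity under
all variations implies (a) and (b), so the following statement contains
his under either reading (see Remark~\ref{rem:free}).

\begin{theorem}[{\citealp[Theorem 3.3]{Stern2010}}]
  \label{thm:main}
  If an admissible sequence $\gamma_1, \ldots, \gamma_N \in E$ satisfies
  the discrete Hamilton--Pontryagin principle, then
  \begin{enumerate}[(i)]
  \item the sequence $g_1, \ldots, g_N$ is admissible,
  \item $\mu_n = \dd L_h(g_n)$ for every $n$,
  \item $\tilde\beta(\mu_n) = \tilde\alpha(\mu_{n+1})$ for
    $1 \leq n < N$, that is, the $\mu_n$ are composable.
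  \end{enumerate}
\end{theorem}

\begin{proof}
  Put $\eta_n(s) = \gamma_n(s) - s\,\dd L_h(c_n(s))$.  This is an
  invertible substitution on $E$ that preserves base paths, so we may
  vary the $\eta_n$ in place of the $\gamma_n$.  By the product rule,
  the integrand in \eqref{eq:action} equals
  $(s\,L_h(c_n))' + \eta_n \cdot c_n'$.  Hence
  \begin{equation}
    \label{eq:split}
    \tilde S_h = S_h(g_1, \ldots, g_N)
    + \sum_{n=1}^N \int_0^1 \eta_n \cdot c_n' \,\dd s.
  \end{equation}

  On an open interval $I \subset (0,1)$ that $c_n$ maps into a chart,
  write $\eta_n = (x,p)$, and add to it $t(\delta x, \delta p)$ with
  compact support in $I$.  By (a) and \eqref{eq:split},
  \begin{equation*}
    0 = \int_I (\delta p \cdot x' + p \cdot \delta x') \,\dd s
    = \int_I (\delta p \cdot x' - p' \cdot \delta x) \,\dd s,
  \end{equation*}
  so $x' = p' = 0$.  Such intervals cover $(0,1)$, so $\eta_n$ is
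  constant.  Thus $g_n = c_n(0)$, which gives (i), and
  $\mu_n - \dd L_h(g_n) = \eta_n(1) = \eta_n(0) = 0$, which is (ii).

  For (iii), let $q = \beta(g_n) = \alpha(g_{n+1})$, and represent
  $v \in A_q G$ by a curve $u(t)$ as in \eqref{eq:st}.  Replacing
  $g_n, g_{n+1}$ by $g_n u(t),\, u(t)^{-1} g_{n+1}$ keeps the sequence
  in $G$ admissible.  Over each such sequence, take
  $\eta_1, \ldots, \eta_N$ to be constant paths in the zero section.
  These satisfy (a), because both factors of every integrand in
  \eqref{eq:split} vanish, and hence so does its first variation.
  Their action is $S_h$, so (b), (ii), and \eqref{eq:st} give
  \begin{equation*}
    0 = \ddt \Bigl[ L_h\bigl(g_n u(t)\bigr)
    + L_h\bigl(u(t)^{-1} g_{n+1}\bigr) \Bigr]
    = \bigl( \tilde\beta(\mu_n) - \tilde\alpha(\mu_{n+1}) \bigr) \cdot v.
  \end{equation*}
  Since $v$ is arbitrary, (iii) follows.
\end{proof}

\begin{remark}
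  The proof also yields a converse.  The sequences satisfying (a) are
  exactly those of the form $\gamma_n(s) = s\,\dd L_h(g_n)$ with
  $g_1, \ldots, g_N$ admissible, and on them $\tilde S_h = S_h$.
  Solutions of the principle therefore correspond bijectively to
  critical points of $S_h$ among admissible sequences in $G$.
\end{remark}

\begin{remark}
  \label{rem:free}
  Stationarity under \emph{all} variations is much more restrictive than
  Definition~\ref{def:principle}, since admissibility of paths places no
  constraint on their final points.  Indeed, start from a solution and
  let $k(t)$ be any curve in $G$ with $k(0) = g_n$.  Replacing $\eta_n$
  by $s \mapsto 0_{k(st)}$ is a variation, and by \eqref{eq:split} it
  changes the action by $L_h(k(t)) - L_h(g_n)$.  Unrestricted
  stationarity therefore forces $\dd L_h(g_n) = 0$ for all $n$.  For a
  free particle, with $L_h(q_0,q_1) = (q_1 - q_0)^2/(2h)$ on
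  $\mathbb{R} \times \mathbb{R}$, only the states of rest would remain.
  This is why we have proved Theorem~\ref{thm:main} from (a) and (b)
  alone.
\end{remark}

\section{Example: Splitting on the Pair Groupoid}
\label{sec:pair}

Take $G = Q \times Q$ and $g = (q_0, q_N)$.  With Stern's sign
convention, $\gamma_n(s)$ is the covector $(-p_n^0(s), p_n^1(s))$ at the
point $(q_n^0(s), q_n^1(s))$.  The shifted momenta are
\begin{equation*}
  \bar p_n^{\,0} = p_n^0 + s\,\partial_0 L_h(q_n^0, q_n^1), \qquad
  \bar p_n^{\,1} = p_n^1 - s\,\partial_1 L_h(q_n^0, q_n^1),
\end{equation*}
where $\partial_0$ and $\partial_1$ are the differentials in the first
and second arguments, and \eqref{eq:split} reads
\begin{equation*}
  \tilde S_h = \sum_{n=1}^N L_h\bigl(q_n^0(1), q_n^1(1)\bigr)
  + \sum_{n=1}^N \int_0^1 \bigl[ \bar p_n^{\,1} \cdot (q_n^1)'
  - \bar p_n^{\,0} \cdot (q_n^0)' \bigr] \,\dd s.
\end{equation*}
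Condition (a) makes the positions constant and the shifted momenta zero.
Consequently $(q_n^0, q_n^1) = (q_{n-1}, q_n)$ for certain points
$q_1, \ldots, q_{N-1} \in Q$, and
\begin{equation*}
  p_n^0(1) = -\partial_0 L_h(q_{n-1}, q_n), \qquad
  p_n^1(1) = \partial_1 L_h(q_{n-1}, q_n).
\end{equation*}
The curve $u(t) = (q_n, q(t))$ moves the single point $q_n$ to $q(t)$.
Condition (b) thus gives the familiar equations
\begin{equation*}
  \partial_1 L_h(q_{n-1}, q_n) + \partial_0 L_h(q_n, q_{n+1}) = 0,
  \qquad 1 \leq n < N,
\end{equation*}
which say that $p_n^1(1) = p_{n+1}^0(1)$.

\begin{remark}
  For a vector space $Q$, Stern compares his action with that of
  \citet{LeOh2008}, which is the discrete action plus multipliers paired
  with differences of points.  The splitting shows that the action on
  paths has the same shape on any manifold.  The multipliers are the
  shifted momenta, and the integrals $\int_0^1 \bar p \cdot q' \,\dd s$
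  take the place of the pairings with differences.
\end{remark}

\end{document}
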